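\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathfrak k}
\newcommand{\wt}[1]{\lVert #1\rVert}

\begin{document}

\title{Meridional rank of Whitehead doubles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dutra's theorem that meridional rank equals bridge
number for Whitehead doubles of prime algebraically tame knots. The proof uses
only homological information about the pattern, and it applies to every
meridionally tame companion.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{bridge number} $b(\kk)$ of a knot $\kk\subseteq \mathrm S^3$ is the
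least number of local maxima of the height function on a knot isotopic to
$\kk$. Its \emph{meridional rank} $w(\kk)$ is the least size of a generating
set of $\pi_1(\mathrm S^3\setminus\kk)$ that consists of meridians. One
meridian for each maximum suffices, so $w(\kk)\le b(\kk)$.

S.~Cappell and J.~Shaneson \cite[Problem~1.11]{Kirby} asked if the two numbers
agree for all knots. The answer is known to be positive for, among others,
knots of meridional rank two \cite{BZi}, Montesinos links \cite{BZie}, torus
links \cite{RZ}, knots with graph manifold exterior \cite{BDJW} and twisted
links \cite{BBK}. For Whitehead doubles of two-bridge knots it follows from
\cite[Corollary~1.6]{BJW}, and H.~Gao, S.~Gu, Z.~Li and J.~Wang \cite{GGLW}
recently used linear representations to treat all iterated untwisted doubles of
two-bridge knots.

The subject of this article is the following theorem of E.~Dutra
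\cite[Theorem~1.1]{Dutra}. The double may have any twisting and either clasp.

\begin{theorem}\label{thm:main}
If $\kk_1$ is a prime algebraically tame knot and $\kk$ is a Whitehead double
of $\kk_1$, then $w(\kk)=b(\kk)$.
\end{theorem}

We obtain it as a special case of a statement about the meridionally tame knots
of \cite{BDJW}. These include all algebraically tame knots, prime or not.

\begin{theorem}\label{thm:general}
Let $\kk$ be a satellite knot whose pattern has winding number zero and whose
companion $\kk_1$ is meridionally tame. Then $w(\kk)\ge 2b(\kk_1)$. If $\kk$ is
a Whitehead double of $\kk_1$, then $w(\kk)=b(\kk)=2b(\kk_1)$.
\end{theorem}

The proof in \cite{Dutra} consists of two folding arguments. The first, which
is by far the longer, takes place in an HNN splitting of the Whitehead link
group. It enlarges each meridional subgroup of that group to one with
controlled peripheral subgroups and no greater meridional rank
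\cite[Proposition~3.6]{Dutra}. The second takes place in the splitting of the
knot group along the companion torus. The introduction of \cite{GGLW} points
out a gap in the first argument: the two subgroups in \cite[Lemma~3.1]{Dutra}
do not intersect trivially.

Here the first argument is not needed at all. Whenever two meridians meet in a
copy of the pattern group, we replace them by the whole normal subgroup that a
meridian generates there, and we count that subgroup with weight $2$ regardless
of its rank. We also subtract $2$ for each edge that carries a meridian of the
companion. With this count neither kind of fold increases the total weight, so
we need no information on centralizers, and hence no primality. Schubert's
bound for the bridge number of a satellite \cite{Schubert} is not used either.

The remaining strategy, which is to fold a minimal counterexample as in the
proof of Grushko's theorem, is taken from \cite{BDJW} and
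\cite[Section~4]{Dutra}. The folds go back to Stallings \cite{Stallings} and
Bestvina--Feighn \cite{BF}, see also \cite{KWM}. For braid patterns, where it
is free of finite rank, the normal closure of the meridian already plays a role
in \cite{BDJW}. We describe the two folds directly, and assume only the
satellite construction and basic Bass--Serre theory.

\section{Basic definitions}

We write $E(\kk)$ for the exterior of a knot $\kk$, $G(\kk)$ for its group and
$P(\kk)\le G(\kk)$ for its peripheral subgroup. Inverting a generator does not
change the subgroup generated. We may therefore take the meridians of $\kk$ to
be the conjugates of one fixed meridian in $P(\kk)$.

\subsection{Satellite knots}\label{sub:satellite}
A \emph{pattern} is a knot $\kk_0$ in the interior of a solid torus $V$ that
meets every meridian disk of $V$. It has \emph{winding number zero} if it is
null-homologous in $V$. If $V$ is identified, by any homeomorphism, with a
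regular neighborhood of a non-trivial knot $\kk_1$, then $\kk_0$ becomes a
\emph{satellite} $\kk$ with \emph{companion} $\kk_1$. A \emph{Whitehead double}
is the satellite obtained from two parallel copies of $\kk_1$ by replacing a
short pair of parallel arcs with a clasp. The two copies are traversed in
opposite directions, so the winding number is zero.

The \emph{pattern space} $E$ is the exterior of $\kk_0$ in $V$. The torus
$\partial V$ is incompressible in $E$ by the definition of a pattern, and in
$E(\kk_1)$ because $\kk_1$ is non-trivial. Hence (see \cite{BZ})
\[
G:=G(\kk)=A\ast_C B,\qquad A:=\pi_1(E),\quad B:=G(\kk_1),\quad
C:=P(\kk_1)\cong\mathbb Z^2 .
\]
We fix a meridian $x\in A$ of $\kk$ and a meridian $m\in C$ of $\kk_1$. The
latter is represented by the boundary of a meridian disk of $V$.

Let $T$ be the Bass--Serre tree of this splitting. For $g\in G$ it has an edge
$gC$ joining the vertex $gA$, of \emph{type $A$}, to the vertex $gB$, of
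\emph{type $B$}. The stabilizer of a vertex or edge $s$ is denoted by $G_s$.
For an edge $e=gC$ we put
\[
m_e:=gmg^{-1}\in G_e .
\]
This is well defined since $C$ is abelian, and $m_{he}=hm_eh^{-1}$ for all
$h\in G$.

\subsection{Tame knots}
A subgroup $U\le G(\kk_1)$ is \emph{meridional} if it has a finite, possibly
empty, generating set of meridians. The least size of such a set is denoted by
$w(U)$.

\begin{definition}[\cite{BDJW}]\label{def:tame}
A non-trivial knot $\kk_1$ is \emph{meridionally tame} if, for each meridional
subgroup $U$ with $w(U)<b(\kk_1)$ and each $g\in G(\kk_1)$, either
\begin{enumerate}
\item $U\cap gP(\kk_1)g^{-1}=1$, or
\item $U\cap gP(\kk_1)g^{-1}=\langle gmg^{-1}\rangle$, and $gmg^{-1}$ belongs
to a set of $w(U)$ meridians that generates $U$.
\end{enumerate}
\end{definition}

The knot is \emph{algebraically tame} \cite{Dutra} if each such $U$ is
generated by a set $M$ of $w(U)$ meridians, pairwise non-conjugate in $U$, with
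the following property: for each $g$, either (1) holds, or
$U\cap gP(\kk_1)g^{-1}=\langle gmg^{-1}\rangle$ and $gmg^{-1}\in uMu^{-1}$ for
some $u\in U$. The set $uMu^{-1}$ again consists of $w(U)$ meridians and
generates $U$. Thus every algebraically tame knot is meridionally tame, and
Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}.

\section{The pattern space and the companion space}

From now on $\kk$ is a satellite of winding number zero whose companion $\kk_1$
is meridionally tame. In this section we assign weights to certain subgroups of
the vertex stabilizers. Let
\[
N:=\ker\big(A=\pi_1(E)\longrightarrow \pi_1(V)\cong\mathbb Z\big).
\]
The next lemma is all that we need to know about the pattern space.

\begin{lemma}\label{lem:pattern}
We have $x\in N$ and $N\cap C=\langle m\rangle$. If $y$ is conjugate to $x$ in
$G$, then $\langle y\rangle\cap C=1$.
\end{lemma}

\begin{proof}
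A meridian curve of $\kk_0$ bounds a disk in $V$, and the kernel of
$\pi_1(\partial V)\to\pi_1(V)$ is $\langle m\rangle$. This proves the first
assertion. The linking number with $\kk$ is a homomorphism $G\to\mathbb Z$ that
sends $y$ to $\pm1$. It vanishes on $C$ because $\kk$ is null-homologous in the
interior of $V$. This proves the second.
\end{proof}

For a vertex $v=gA$ put $N_v:=gNg^{-1}$. This is well defined since $N$ is
normal in $A$.

\begin{definition}
Let $v$ be a vertex of $T$. The subgroups $U\le G_v$ that are \emph{admissible
at $v$}, and their \emph{weights} $\wt U$, are the following.
\begin{enumerate}
\item If $v$ is of type $A$: the trivial group, of weight $0$; the groups
$\langle y\rangle$, where $y\in N_v$ is conjugate to $x$ in $G$, of weight $1$;
and $N_v$, of weight $2$.
\item If $v$ is of type $B$: the groups
$\langle m_{e_1},\dots,m_{e_r}\rangle$, where $r\ge0$ and $e_1,\dots,e_r$ are
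edges at $v$. The weight is $2r$ for the least possible $r$.
\end{enumerate}
\end{definition}

The three cases in (1) are distinct by Lemma~\ref{lem:pattern}. The admissible
subgroups at the vertex $B$ are the meridional subgroups of $G(\kk_1)$, and for
these $\wt U=2w(U)$. If $U$ is admissible at $v$ and $g\in G$, then $gUg^{-1}$
is admissible at $gv$ and has the same weight.

\begin{proposition}\label{prop:local}
Let $e$ be an edge of $T$ at the vertex $v$, and let $U$ and $U'$ be admissible
at $v$.
\begin{enumerate}
\item If $m_e\in U$, then $\wt U\ge2$.
\item Some admissible subgroup at $v$ of weight at most $\wt U+2$ contains $U$
and $m_e$.
\item Some admissible subgroup at $v$ of weight at most $\wt U+\wt{U'}$
contains $U$ and $U'$.
\item If $\wt U<2b(\kk_1)$ and $m_e\in U\cap U'$, then the bound in \textup{(3)}
can be lowered to $\wt U+\wt{U'}-2$.
\item If $\wt U<2b(\kk_1)$, then $U\cap G_e$ is trivial or equal to
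$\langle m_e\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
After translating by an element of $G$ we have $G_e=C$, $m_e=m$, and $v=A$ or
$v=B$.

Let $v=A$. Lemma~\ref{lem:pattern} gives (5) and shows that $N$ is the only
admissible subgroup containing $m$. This gives (1), and also (4), where
$U=U'=N$. For (2) take $N$. For (3) take $N$ if $U$ and $U'$ are both
non-trivial, and the larger of the two otherwise.

Let $v=B$. A non-trivial admissible subgroup has weight at least $2$, which
gives (1). Taking unions of generating sets gives (2) and (3). If
$\wt U<2b(\kk_1)$, then Definition~\ref{def:tame} applies to $U$ with $g=1$.
This gives (5). In the situation of (4) it also shows that $U$ is generated by
$m$ and $w(U)-1$ further meridians. As $m\in U'$, the group
$\langle U,U'\rangle$ is generated by $w(U)-1+w(U')$ meridians.
\end{proof}

\section{Meridional rank of Whitehead doubles}

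We begin with the well-known upper bound for the bridge number.

\begin{lemma}\label{lem:bridge}
If $\kk$ is a Whitehead double of $\kk_1$, then $b(\kk)\le 2b(\kk_1)$.
\end{lemma}

\begin{proof}
Place $\kk_1$ so that it has $b(\kk_1)$ maxima, and take two parallel copies
whose twisting is confined to a monotone arc of $\kk_1$. Together they have
$2b(\kk_1)$ maxima. Insert the clasp at a maximum of $\kk_1$. This replaces two
parallel caps by two caps lying side by side, with a full twist of the two
middle strands beneath them. The number of maxima is unchanged.
\end{proof}

For the lower bound we record generating sets of $G$ on finite trees. A
\emph{marked tree} consists of
\begin{enumerate}
\item a finite non-empty tree $Y$ and a graph morphism $p\colon Y\to T$, which
sends edges to edges but need not be injective;
\item for each vertex $u$ of $Y$, a subgroup $U_u$ admissible at $p(u)$, such
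that these subgroups together generate $G$.
\end{enumerate}
Edges are unoriented. An edge $f$ of $Y$ with endpoints $u$ and $u'$ is
\emph{heavy} if $m_{p(f)}\in U_u\cap U_{u'}$. Enlarging the vertex groups keeps
heavy edges heavy. The \emph{weight} of the marked tree is
\[
c(Y):=\sum_{u}\wt{U_u}\;-\;2\cdot\#\{\text{heavy edges of }Y\}.
\]

\begin{lemma}\label{lem:bound}
Every vertex $u$ of a marked tree $Y$ satisfies $\wt{U_u}\le c(Y)$.
\end{lemma}

\begin{proof}
Match each edge with its endpoint farther from $u$. This is a bijection from
the edges to the vertices other than $u$. By Proposition~\ref{prop:local}(1),
a heavy edge is matched with a vertex whose group has weight at least $2$.
Hence $c(Y)-\wt{U_u}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $G$ is generated by meridians $y_i=g_ixg_i^{-1}$, $1\le i\le n$,
with $n<2b(\kk_1)$. Note that $y_i\in N_{g_iA}$. Take the subtree of $T$
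spanned by the vertices $g_iA$. Give its vertex $u$ the trivial group if no
index $i$ satisfies $g_iA=u$, the group $\langle y_i\rangle$ if $i$ is the only
such index, and the group $N_u$ if there are at least two. This is a marked
tree of weight at most $n$.

Among the marked trees of weight less than $2b(\kk_1)$, consider those with the
fewest edges, and among these choose one, $Y$, with the most heavy edges. By
Lemma~\ref{lem:bound}, parts (4) and (5) of Proposition~\ref{prop:local} apply
to all of its vertex groups. We show that $Y$ admits no fold and then derive a
contradiction.

\medskip
\noindent\textbf{No fold of type IA.} We claim that
\begin{equation}\label{eq:IA}
p(f_1)\ne h\,p(f_2)\quad\text{for all distinct edges $f_1,f_2$ at a vertex $u$
and all $h\in U_u$.}
\end{equation}
Assume that $p(f_1)=h\,p(f_2)$. Let $u_i$ be the other endpoint of $f_i$, and
let $Z$ be the component containing $u_2$ of the graph obtained by deleting the
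edge $f_2$. Replace $p$ by $hp$ on $Z$ and on $f_2$, and replace $U_z$ by
$hU_zh^{-1}$ for each vertex $z$ of $Z$. The new map is a morphism because $h$
fixes $p(u)$. The new groups generate $G$ because $h\in U_u$ and $u\notin Z$.
The weights and the set of heavy edges are unchanged; for the edge $f_2$ this
follows from $hU_uh^{-1}=U_u$. We may thus assume that $p(f_1)=p(f_2)=:e$, and
then $p(u_1)=p(u_2)$.

Now identify $f_1$ with $f_2$ and $u_1$ with $u_2$. The result is a tree $Y'$
with one edge fewer, and $p$ induces a morphism $Y'\to T$. We give the new
vertex an admissible group containing $U_{u_1}$ and $U_{u_2}$. Then $Y'$ is a
marked tree, and heavy edges of $Y$ map to heavy edges of $Y'$. The group is
chosen as follows.

\smallskip
\noindent\emph{Case 1: at most one of $f_1,f_2$ is heavy.} We use
Proposition~\ref{prop:local}(3). The sum of the vertex weights does not
increase, and the number of heavy edges does not decrease.

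\smallskip
\noindent\emph{Case 2: both are heavy.} Then $m_e\in U_{u_1}\cap U_{u_2}$ and
we use Proposition~\ref{prop:local}(4). The sum of the vertex weights drops by
at least $2$, and the number of heavy edges drops by at most $1$.

\smallskip
In both cases $c(Y')\le c(Y)$, contrary to the choice of $Y$.

\medskip
\noindent\textbf{No fold of type IIA.} We claim that
\begin{equation}\label{eq:IIA}
U_u\cap G_{p(f)}=U_{u'}\cap G_{p(f)}\quad\text{for every edge $f$ with
endpoints $u,u'$.}
\end{equation}
By Proposition~\ref{prop:local}(5), each side is trivial or equal to
$\langle m_{p(f)}\rangle$. If they differ, we may assume that $m_{p(f)}$ lies
in $U_u$ but not in $U_{u'}$. Use Proposition~\ref{prop:local}(2) to enlarge
$U_{u'}$ so that it contains $m_{p(f)}$. Its weight grows by at most $2$ and
$f$ becomes heavy, so $c(Y)$ does not increase. The tree is the same and has
more heavy edges, contrary to the choice of $Y$.

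\medskip
\noindent\textbf{The contradiction.} What is left is the standard argument that
a folded morphism is injective, compare \cite{Bass}. Denote the group in
\eqref{eq:IIA} by $U_f$. The groups $U_u$ and $U_f$ form a tree of groups over
$Y$; let $\Gamma$ be its fundamental group. By
\cite[Chapter~I, \S4.4, Theorem~9]{Serre}, $\Gamma$ acts on a tree $S$ that
contains $Y$ as a fundamental domain, and the stabilizer of each vertex or edge
$s$ of $Y$ is $U_s$. The inclusions $U_u\le G$ induce a homomorphism
$\phi\colon\Gamma\to G$, which is onto because the $U_u$ generate $G$. Since
$U_s$ fixes $p(s)$, the formula $q(\gamma s)=\phi(\gamma)p(s)$ extends $p$ to a
$\phi$-equivariant morphism $q\colon S\to T$.

The edges of $S$ at a vertex $u$ of $Y$ are the edges $hf$, where $h\in U_u$
and $f$ is an edge of $Y$ at $u$. Suppose that two of them, $hf$ and $h'f'$,
have the same image under $q$. Then $f=f'$ by \eqref{eq:IA}. Hence
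$h^{-1}h'\in U_u\cap G_{p(f)}=U_f$, and so $hf=h'f'$. By equivariance $q$ is
locally injective at every vertex. It therefore sends reduced paths to reduced
paths, and since $T$ is a tree, $q$ is injective.

Let $u$ be a vertex of $Y$ and let $g\in G_{p(u)}$. Write $g=\phi(\gamma)$.
Then $q(\gamma u)=q(u)$, so $\gamma$ fixes $u$ and $g\in U_u$. Thus
$U_u=G_{p(u)}$. In particular $U_u$ contains $G_e\cong\mathbb Z^2$ for every
edge $e$ of $T$ at $p(u)$, which contradicts Proposition~\ref{prop:local}(5).

This proves that $w(\kk)\ge 2b(\kk_1)$. If $\kk$ is a Whitehead double, then
Lemma~\ref{lem:bridge} gives
\[
2b(\kk_1)\le w(\kk)\le b(\kk)\le 2b(\kk_1).
\]
Theorem~\ref{thm:general} follows, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
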